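\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Poles of Archimedean zeta functions by averaging]{Poles of Archimedean zeta functions by averaging over homotheties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f=(f_1,\ldots,f_l)$ be a real analytic mapping which is strongly non-degenerate at the origin with respect to its Newton polyhedron. Le\'on-Cardenal, Veys and Z\'u\~niga-Galindo, extending a theorem of Denef and Sargos, showed that the poles of the local zeta function of $\f$ lie in $-(l+\N)$ or in arithmetic progressions attached to the facets of the polyhedron, and they bounded the orders of these poles in terms of its faces. We give a short self-contained proof. The original argument selects a homothety that puts $\f$ in general position with respect to a decomposition into sectors. We integrate over the homotheties instead. No general position argument and no toric variety is then needed, and the proof also applies to holomorphic mappings.
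\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be $\R$ or $\C$, and put $\delta=\dim_\R K$. Consider a $K$-analytic mapping $\f=(f_1,\ldots,f_l):U\to K^l$ on an open neighborhood $U$ of the origin of $K^n$, and a test function $\Phi\in C_0^\infty(U)$. Their local zeta function is
\[
Z_\Phi(s,\f)=\int_{K^n}\Phi(x)\,|\f(x)|^{\delta s}\,dx,\qquad \re(s)>0,
\]
where $|\cdot|$ is the Euclidean norm and $dx$ is Lebesgue measure. By the theorem of Bernstein--Gel'fand \cite{BG} and Atiyah \cite{At}, it extends meromorphically to $\C$. For a real function that is non-degenerate with respect to its Newton polyhedron, Varchenko \cite{Var} obtained candidate poles from a toric resolution, one progression for each ray of a regular fan. Denef and Sargos \cite{DS} showed that only the rays normal to facets matter. Le\'on-Cardenal, Veys and Z\'u\~niga-Galindo \cite{LVZ} proved this for real mappings that are non-degenerate in the sense of \cite{VZ}, together with a bound for the order of each pole.

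The purpose of this paper is to give a simpler proof of the last result, see Theorem \ref{main}. It consists of Theorems 4 and 6 of \cite{LVZ}, in the numbering of the arXiv version of February 2010. (The description of the poles of an arbitrary mapping by a log-principalization, also given there, is a separate result which we neither use nor reprove.)

The proof in \cite{LVZ}, which follows \cite{DS}, cuts the domain of integration into sectors and parametrizes each sector by a monomial map $x=w(y)$, $y\in[0,1]^n$. Most of the work is caused by the artificial walls $y_j=1$, to which the zero set of $\f$ need not be transversal. They require a notion of compatibility, two lemmas based on Sard's theorem which produce a homothety $x\mapsto(b_1x_1,\ldots,b_nx_n)$ making $\f$ compatible, and a case analysis on the faces of the cube. Our observation is that one can keep $b$ as a variable of integration, see (\ref{average}). Non-degeneracy then says that $\f(w(y)b)$, divided by a monomial in $y$, is a submersion \emph{in $b$ alone} at its zeros. It can therefore be straightened without moving $y$, and the walls play no role. The three steps just listed disappear, and no result of \cite{DS} or \cite{LVZ} is used.

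The closest later work is that of Aroca, G\'omez-Morales and Le\'on-Cardenal \cite{AGL}. They obtain the short list for one complex polynomial, and note that their method also reproves the theorem of \cite{DS}. They avoid the walls by gluing a singular toric variety, and use the properness of the toric modification, finite coverings of its charts and partitions of unity on it. None of these is needed here. They leave open the case of a holomorphic function; Theorem \ref{complex} covers it, for every $l\geq1$.

Apart from the averaging, our ingredients are known. The sectors and the map $w$ come from \cite{DS}; see also \cite{Sch} for their use with Mellin transforms. We take the homotheties from \cite{LVZ}. Lemma \ref{monomial} is the regularization of Gel'fand and Shilov \cite{GS}, and the computation in Lemma \ref{submersion} goes back to \cite{Var}. Lemma \ref{cones} is a pulling triangulation \cite{DRS}, and plays the role that \cite[Corollaire 2.2]{DS} plays in \cite{LVZ}. The identity (\ref{one}) behind the averaging is the continuous form of the dyadic partition of unity, which Gilula \cite{Gil} used to expand oscillatory integrals without resolving singularities.

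\section{Newton Polyhedra and Candidate Poles}

\subsection{The Newton polyhedron of a mapping}\label{polyhedron}

We write $\N=\{0,1,2,\ldots\}$ and $\R_+=[0,\infty)$. Products and exponentials of vectors are taken coordinatewise. Let
\[
\f(x)=\sum_{m\in\N^n}c_mx^m,\qquad c_m\in K^l,
\]
be the Taylor series of $\f$. We assume that it is not zero and that $\f(0)=0$. The Newton polyhedron $\Gamma=\Gamma(\f)$ is the convex hull of the sets $m+\R_+^n$ with $c_m\neq0$. For $a\in\R_+^n$, let $\sigma(a)$ be the sum of the entries of $a$, and put
\[
d(a)=\min_{x\in\Gamma}\langle a,x\rangle,\qquad F(a)=\{x\in\Gamma\mid\langle a,x\rangle=d(a)\}.
\]
The face $F(a)$ is compact when all entries of $a$ are positive.

Let $\D\subset\N^n$ be the set of primitive inward normals to the facets of $\Gamma$. For a face $\tau$, possibly $\Gamma$ itself, put
\[
\D_\tau=\{\xi\in\D\mid F(\xi)\supset\tau\},\qquad C_\tau=\{a\in\R^n_+\mid F(a)\supset\tau\}.
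\]
We use the elementary properties of these normal cones. The cone $C_\tau$ has dimension $\operatorname{codim}\tau$, its edges are spanned by the elements of $\D_\tau$, and its faces are the $C_{\tau'}$ with $\tau'\supset\tau$. The cones $C_v$, with $v$ a vertex, cover $\R_+^n$ and have disjoint interiors.

\begin{definition}[\cite{VZ}]
The mapping $\f$ is \emph{strongly non-degenerate at the origin with respect to $\Gamma$} if, for each compact face $\tau$, the Jacobian matrix of $\f_\tau=\sum_{m\in\tau}c_mx^m$ has rank $\min\{l,n\}$ at all zeros of $\f_\tau$ in $(K^\times)^n$.
\end{definition}

\begin{remark}\label{euler}
The rank at such a zero is then always $l$. Indeed, for $\xi\in\D_\tau$, Euler's relation $\sum_i\xi_ix_i\,\partial\f_\tau/\partial x_i=d(\xi)\f_\tau$ shows that it is less than $n$. In particular there are no such zeros if $l\geq n$.
\end{remark}

\subsection{The theorem}

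For $\xi\in\D$ put
\[
\cP(\xi)=\{s\in\C\mid d(\xi)s+\sigma(\xi)\in-\N\}.
\]
This is $-(\sigma(\xi)+\N)/d(\xi)$ if $d(\xi)\neq0$, and is empty otherwise. Let $\gamma_0$ be the minimum of $\sigma(\xi)/d(\xi)$ over the $\xi\in\D$ with $d(\xi)\neq0$. For $K=\R$ we also consider
\[
I_\Phi(s,\f)=\int_{\R_+^n}\Phi(x)\,|\f(x)|^s\,dx.
\]

\begin{theorem}[{\cite[Theorems 4 and 6]{LVZ}}]\label{main}
Let $K=\R$, and let $\f$ be strongly non-degenerate at the origin with respect to $\Gamma$. Then the origin has a neighborhood $V\subset U$ with the following properties. Let $\Phi\in C_0^\infty(V)$, and let $Z(s)$ be either $Z_\Phi(s,\f)$ or $I_\Phi(s,\f)$.

\noindent(1) The integral $Z(s)$ converges absolutely, and is holomorphic, for $\re(s)>\max\{-\gamma_0,-l\}$.

\noindent(2) It extends meromorphically to $\C$. Its poles have order at most $n$ and lie in
\[
\bigcup_{\xi\in\D}\cP(\xi)\ \cup\ \bigl(-(l+\N)\bigr).
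\]

\noindent(3) If $s_0$ is a pole of order $\rho$ and $s_0\notin-(l+\N)$ (resp. $s_0\in-(l+\N)$), then $\Gamma$ has a face $\tau$ of codimension $\rho$ (resp. $\rho-1$) such that $s_0\in\cP(\xi)$ for all $\xi\in\D_\tau$.
\end{theorem}

The proof is given in Section \ref{proof}, after three elementary lemmas.

\section{Monomial Integrals and Simplicial Cones}

\subsection{Monomial integrals with a submersive factor}

In this subsection $z_j=z_j(s)=d_js+\sigma_j$, with real constants $d_j\geq0$ and $\sigma_j>0$.

\begin{lemma}\label{monomial}
Let $H(y,s)$ be smooth on $[0,1]^k\times\C$ and holomorphic in $s$. Then
\[
\int_{[0,1]^k}\prod_{j=1}^ky_j^{z_j-1}\,H(y,s)\,dy
\]
extends meromorphically to $\C$, and the order of its pole at $s_0$ is at most $\Card\{j\mid z_j(s_0)\in-\N\}$.
\end{lemma}

\begin{proof}
Fix $M\geq1$. Taylor's formula gives $H=\sum_{i<M}y_1^iH_i+y_1^MH_M$, where all $H_i$ are smooth and holomorphic in $s$, and those with $i<M$ do not depend on $y_1$. Expand each $H_i$ likewise in $y_2$, and so on, and use $\int_0^1y^{z+i-1}dy=1/(z+i)$. Each resulting term is a function holomorphic where all $\re(z_j)>-M$, multiplied by at most one factor $1/(z_j+i)$ for each $j$. Since $M$ is arbitrary, the lemma follows.
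\end{proof}

\begin{lemma}\label{integral}
Let $\psi(y,b)$ be smooth on $\R^n\times\R^N$, with $S=\supp\psi\cap([0,1]^n\times\R^N)$ compact. Let $\g$ be a smooth $\R^l$-valued mapping on a neighborhood of $S$, such that $\partial\g/\partial b$ has rank $l$ at every zero of $\g$ in $S$. Then
\begin{equation}\label{J}
J(s)=\int_{[0,1]^n}\prod_{j=1}^ny_j^{z_j-1}\int_{\R^N}|\g(y,b)|^s\,\psi(y,b)\,db\,dy
\end{equation}
converges absolutely when $s+l$ and all $z_j$ have positive real part, and extends meromorphically to $\C$. The order of its pole at $s_0$ is at most the maximum over $p\in S$ of
\begin{equation}\label{count}
\Card\{j\mid y_j(p)=0\text{ and }z_j(s_0)\in-\N\}+
\begin{cases}
1&\text{if $\g(p)=0$ and $s_0+l\in-\N$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\psi$ is supported in a small neighborhood of a point $p\in S$. There the factors $y_j^{z_j-1}$ with $y_j(p)\neq0$ are smooth, and entire in $s$. We absorb them into $\psi$, which replaces these $z_j$ by $1$. If $\g(p)\neq0$, we also absorb $|\g|^s$, integrate over $b$, and apply Lemma \ref{monomial}.

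If $\g(p)=0$, then after renumbering the $b_i$ the functions $y$, $u=\g(y,b)$ and $b'=(b_{l+1},\ldots,b_N)$ are coordinates near $p$, with $|u|<1$. Since $y$ is unchanged, the domain of integration is still given by $y\in[0,1]^n$. Let $\widetilde\psi(y,u,b',s)$ be $\psi$ times the Jacobian factor, extended by zero. Polar coordinates $u=r\omega$ give
\[
J(s)=\int_{[0,1]^{n+1}}\prod_{j=1}^ny_j^{z_j-1}\;r^{s+l-1}\left(\int_{|\omega|=1}\int\widetilde\psi(y,r\omega,b',s)\,db'\,d\omega\right)dy\,dr,
\]
and Lemma \ref{monomial} applies with $z_{n+1}=s+l$. In both cases absolute convergence is clear, the smooth factor being bounded with compact support.
\end{proof}

\subsection{Decompositions of the first orthant}

By a \emph{decomposition} of a cone we mean a finite covering by subcones of the same dimension whose pairwise intersections have smaller dimension. We call a cone $\Delta=\R_+a_1+\cdots+\R_+a_n$ \emph{admissible} if its generators $a_1,\ldots,a_n$ are linearly independent elements of $\D_v$ for some vertex $v$. There are finitely many admissible cones.

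\begin{lemma}\label{cones}
Let $E\subset\D$, and let $\kappa\geq0$ be the largest codimension of a face $\tau$ with $\D_\tau\subset E$. Then $\R_+^n$ has a decomposition into admissible cones, each having at most $\kappa$ generators in $E$.
\end{lemma}

\begin{proof}
We show by induction on the dimension that every $C_\tau$ has a decomposition into cones spanned by linearly independent elements of $\D_\tau$, at most $\kappa$ of them in $E$. Applied to the vertices, this gives the lemma. Dimension $0$ is trivial.

Choose $a\in\D_\tau$, outside $E$ if possible. Let $C_i$ be the facets of $C_\tau$ not containing $a$, and let $\ell_i\geq0$ be the corresponding linear inequalities on the span of $C_\tau$. There is at least one, as $C_\tau$ contains no line. A point $t\in C_\tau$ lies in $\R_+a+C_i$ exactly when $i$ minimizes $\ell_i(t)/\ell_i(a)$, so these cones decompose $C_\tau$. Decompose each $C_i$ by induction, and adjoin $a$ to each set of generators. If $a\notin E$, the number of generators in $E$ does not change. If $a\in E$, then $\D_\tau\subset E$, so the total number of generators is $\operatorname{codim}\tau\leq\kappa$.
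\end{proof}

\section{The Short List by Averaging}\label{proof}

From now on $\f$ is strongly non-degenerate at the origin with respect to $\Gamma$. Fix $\varepsilon>0$ such that the polydisc $|x_i|\leq3\varepsilon$ lies in $U$ and the Taylor series converges absolutely to $\f$ on it. Put
\[
B=\{b\in K^n\mid\varepsilon\leq|b_i|\leq2\varepsilon\text{ for all }i\}.
\]

\subsection{The mapping attached to a cone}

Here $K=\R$ or $\C$. For an admissible cone with generators $a_j=(a_{1j},\ldots,a_{nj})\in\D_v$, define
\[
w(y)=\Bigl(\prod_{j=1}^ny_j^{a_{ij}}\Bigr)_{1\leq i\leq n},\qquad
\g(y,b)=\sum_{c_m\neq0}c_mb^m\prod_{j=1}^ny_j^{\langle a_j,m\rangle-d(a_j)}.
\]
All exponents lie in $\N$. If $\lambda>1$ is close to $1$, the $m$-th term is bounded by $|c_m|(3\varepsilon)^{\sigma(m)}$ for $|y_j|\leq\lambda$ and $|b_i|\leq2\varepsilon\lambda$. Hence $\g$ is analytic on a neighborhood of $[-1,1]^n\times B$, and there
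\begin{equation}\label{factor}
\f(w(y)b)=\prod_{j=1}^ny_j^{d(a_j)}\;\g(y,b).
\end{equation}
Since the $a_j$ are linearly independent, only the term $m=v$ survives at $y=0$. Thus
\begin{equation}\label{vertex}
\g(0,b)=c_vb^v\neq0\qquad\text{for }b\in B.
\end{equation}

\begin{lemma}\label{submersion}
The origin has an open neighborhood $V$, contained in the polydisc $|x_i|<\varepsilon$, such that for every admissible cone the matrix $\partial\g/\partial b$ has rank $l$ at all zeros $(y,b)\in[-1,1]^n\times B$ of $\g$ with $w(y)b\in V$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the compact set of zeros of $\g$ in $[-1,1]^n\times B$ at which the rank is less than $l$. It suffices to show that $w(y)\neq0$ on $\Sigma$. For then the image of $\Sigma$ under $(y,b)\mapsto w(y)b$ is compact and omits the origin, and we obtain $V$ by removing these finitely many images from the polydisc.

Suppose that $w(y)=0$, and let $I=\{j\mid y_j=0\}$. Then all entries of $a=\sum_{j\in I}a_j$ are positive, so $\tau=F(a)$ is compact. Moreover $\tau=\bigcap_{j\in I}F(a_j)$, because these facets have the point $v$ in common. So the terms of $\g$ that survive at $y$ are those with $m\in\tau$. If $\hat y$ is obtained from $y$ by replacing its zero entries by $1$, we get
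\[
\g(y,b)=\prod_{j=1}^n\hat y_j^{-d(a_j)}\;\f_\tau(w(\hat y)b).
\]
As $w(\hat y)\in(K^\times)^n$, Remark \ref{euler} shows that this function of $b$ has rank $l$ at its zeros in $B$. Hence $(y,b)\notin\Sigma$.
\end{proof}

\subsection{Integration over the homotheties}

Choose a smooth function $\chi_0\geq0$ with support in $(\varepsilon,2\varepsilon)$ and $\int_0^\infty\chi_0(r)\,dr/r=1$. Put $\chi(b)=\prod_i\chi_0(|b_i|)$. Then $\chi$ is smooth with support in $B$, and
\begin{equation}\label{one}
\int_{\R_+^n}\chi(e^tx)\,dt=\prod_{i=1}^n\int_{|x_i|}^\infty\chi_0(r)\,\frac{dr}{r}=1\qquad\text{if }0<|x_i|<\varepsilon\text{ for all }i.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Take $V$ from Lemma \ref{submersion}. To treat $I_\Phi(s,\f)$, multiply $\chi$ by the characteristic function of $\R^n_+$. This keeps $\chi$ smooth, and multiplies (\ref{one}) by the same characteristic function. In either case, inserting (\ref{one}) into the integral and substituting $x=e^{-t}b$ gives, for $\re(s)>0$,
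\begin{equation}\label{average}
Z(s)=\int_{\R_+^n}e^{-\sigma(t)}\int_{\R^n}|\f(e^{-t}b)|^s\,\Phi(e^{-t}b)\,\chi(b)\,db\,dt.
\end{equation}

Fix $s_0\in\C$, and decompose the orthant of the variable $t$ by Lemma \ref{cones}, with
\[
E=\{\xi\in\D\mid s_0\in\cP(\xi)\}.
\]
Parametrize each cone $\Delta$ of the decomposition by $t=-\sum_j(\ln y_j)a_j$, with $y\in(0,1]^n$. Then $e^{-t}=w(y)$, $e^{-\sigma(t)}=\prod_jy_j^{\sigma(a_j)}$ and $dt=|\det(a_{ij})|\prod_jdy_j/y_j$. By (\ref{factor}),
\begin{equation}\label{sum}
Z(s)=\sum_\Delta|\det(a_{ij})|\,J_\Delta(s),
\end{equation}
where $J_\Delta$ is the integral (\ref{J}) with
\[
z_j=d(a_j)s+\sigma(a_j),\qquad\psi(y,b)=\Phi(w(y)b)\,\chi(b).
\]
On the support of $\psi$ we have $b\in B$ and $w(y)b\in V$. By Lemma \ref{submersion}, therefore, Lemma \ref{integral} applies to each $J_\Delta$.

By Tonelli's theorem, (\ref{sum}) holds for all real $s$ when $\Phi$ is replaced by $|\Phi|$. This gives the absolute convergence in (1), and holomorphy follows by dominated convergence.

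Lemma \ref{integral} also gives the meromorphic continuation. Let $s_0$ be a pole of order $\rho$. By (\ref{vertex}), at most $n-1$ of the $y_j$ vanish at a zero of $\g$, so (\ref{count}) gives $\rho\leq n$. Next, $z_j(s_0)\in-\N$ means $a_j\in E$, which holds for at most $\kappa$ indices $j$. So (\ref{count}) gives $\rho\leq\kappa$ if $s_0\notin-(l+\N)$, and $\rho-1\leq\kappa$ otherwise. Take a face $\tau_0$ of codimension $\kappa$ with $\D_{\tau_0}\subset E$, and a face $\tau\supset\tau_0$ of codimension $\rho$ (resp. $\rho-1$). Then $\D_\tau\subset E$, which is (3). In particular $E\neq\emptyset$ if $s_0\notin-(l+\N)$, and this completes (2).
\end{proof}

\begin{example}
Let $\f=x_1-x_2$, $a_1=(1,1)$ and $a_2=(0,1)$. Then $w(y)=(y_1,y_1y_2)$ and $\g=b_1-b_2y_2$. If $b$ is frozen at $(1,1)$, the zero set of $\g$ is the wall $y_2=1$, a situation that \cite{LVZ} has to exclude. In Lemma \ref{integral} we simply take $\g$ as a coordinate in place of $b_1$.
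\end{example}

\section{The Complex Case and the Largest Pole}

This section is not needed for Theorem \ref{main}. It shows that formula (\ref{sum}) also yields the Varchenko-type result \cite[Theorem 3]{LVZ} over both fields, with the short list in place of the long one.

\begin{theorem}\label{complex}
Let $K=\R$ or $\C$, and let $\f$ be strongly non-degenerate at the origin with respect to $\Gamma$. Then the origin has a neighborhood $V\subset U$ such that the following holds for $\Phi\in C_0^\infty(V)$.

\noindent(1) The three assertions of Theorem \ref{main} hold for $Z_\Phi(s,\f)$. If $K=\R$, they hold for it even with $2\N$ in place of $\N$, both in $\cP(\xi)$ and in $-(l+\N)$.

\noindent(2) If $l\geq n$, the progression $-(l+\N)$ can be dropped from the list.

\noindent(3) If $\gamma_0<l$, $\Phi\geq0$ and $\Phi(0)>0$, then $-\gamma_0$ is a pole of $Z_\Phi(s,\f)$.
\end{theorem}

\begin{proof}
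(1) On $K^n$ the substitution $x=e^{-t}b$ has Jacobian $e^{-\delta\sigma(t)}$. So (\ref{sum}) holds with
\[
J_\Delta(s)=\int_{[0,1]^n}\prod_{j=1}^ny_j^{\delta z_j-1}\int_{K^n}|\g(y,b)|^{\delta s}\,\psi(y,b)\,db\,dy.
\]
Changing the sign of $y_j$ and replacing each $b_i$ by $(-1)^{a_{ij}}b_i$ preserves $\psi$ and multiplies $\g$ by $(-1)^{d(a_j)}$. The inner integral is therefore even in each $y_j$, and $2^nJ_\Delta$ is the same integral taken over $[-1,1]^n$, with $|y_j|^{\delta z_j-1}$ in place of $y_j^{\delta z_j-1}$.

By Lemma \ref{submersion}, $\partial\g/\partial b$ has real rank $\delta l$ at the zeros of $\g$ in $\supp\psi$ over this larger cube. So we can repeat the proof of Lemma \ref{integral} there, with $\delta s$, $\delta z_j$ and $\delta l$ in place of $s$, $z_j$ and $l$. Just before applying Lemma \ref{monomial}, we fold $[-1,1]^n$ onto $[0,1]^n$ by summing over the signs of the $y_j$. The resulting function $H$ is even in each $y_j$, and also in $r$, by the symmetry $\omega\mapsto-\omega$. Only even $i$ then contribute factors $1/(z+i)$ in the proof of Lemma \ref{monomial}. Hence the conditions on $s_0$ in (\ref{count}) become
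\[
\delta z_j(s_0)\in-2\N\qquad\text{and}\qquad\delta(s_0+l)\in-2\N.
\]
For $\delta=2$ these are the original conditions. We conclude as in the proof of Theorem \ref{main}, with $E=\{\xi\in\D\mid\delta(d(\xi)s_0+\sigma(\xi))\in-2\N\}$.

(2) By Remark \ref{euler}, no $\f_\tau$ with $\tau$ compact has a zero in $(K^\times)^n$. The proof of Lemma \ref{submersion} therefore works with $\Sigma$ equal to the whole zero set of $\g$ in $[-1,1]^n\times B$. For the resulting $V$, the second term of (\ref{count}) is always $0$.

(3) Take $\xi\in\D$ with $\sigma(\xi)=\gamma_0d(\xi)$. It lies in some cone $\Delta\subset C_v$ of the decomposition. Then it spans an edge of $C_v$, and so is a generator of $\Delta$. For real $s>-\gamma_0$ all terms of (\ref{sum}) converge and are nonnegative. Choose $b$ with $\chi(b)>0$. By (\ref{vertex}) and $w(0)=0$, both $|\g|$ and $\psi$ are positive at $(0,b)$. Integrating over a neighborhood of this point gives $J_\Delta(s)\geq c/(d(\xi)s+\sigma(\xi))$, with $c>0$, for $s>-\gamma_0$ close to $-\gamma_0$. So $Z_\Phi(s,\f)$ is unbounded near $-\gamma_0$.
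\end{proof}

\end{document}
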